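# A short proof of the Helgason–Johnson theorem for the $\tau_{-\ell}$-hypergeometric functions of type $BC$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Narayanan and Pasquale determined which $\tau_{-\ell}$-hypergeometric functions of type $BC$ are bounded, for $|\ell|<\ell_{\max}$. We give a short proof that uses only the two standard constructions of the Heckman–Opdam function. An elementary maximum principle gives log-convexity in the spectral parameter, and the sharp bound $1$ follows from two explicit eigenfunctions. For the converse, one application of Cauchy's formula handles regular and singular parameters together. The proof also covers the endpoints $|\ell|=\ell_{\max}$.

## 1. The theorem

We identify $\mathfrak a$ and its dual with $\mathbb R^r$ and extend the dot product bilinearly to $\mathbb C^r$. The set $\Sigma^+$ of positive roots of $BC_r$ consists of the short roots $e_j$, the middle roots $e_j\pm e_i$ $(i<j)$, and the long roots $2e_j$. The Weyl group $W$ is the group of signed permutations, $r_\alpha$ is the reflection in $\alpha^\perp$, and
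$$\mathfrak a^+=\{x:0<x_1<\dots<x_r\}.$$
For a multiplicity $n=(n_{\rm s},n_{\rm m},n_{\rm l})$, put $\rho(n)=\frac12\sum_{\alpha\in\Sigma^+}n_\alpha\alpha$, and let $F_\lambda(n)$ be the Heckman–Opdam hypergeometric function.

Fix $m=(m_{\rm s},m_{\rm m},1)$ with $m_{\rm s},m_{\rm m}\ge0$. Write $\rho=\rho(m)$, and let $C(\rho)$ be the convex hull of $W\rho$. For $\ell\in\mathbb R$ put
$$m(\ell)=(m_{\rm s}+2\ell,\ m_{\rm m},\ 1-2\ell).$$
Then $\rho(m(\ell))=\rho-\ell\mathbf 1$, where $\mathbf 1=(1,\dots,1)$. The $\tau_{-\ell}$-hypergeometric function is
$$F_{\ell,\lambda}=u^{-\ell}F_\lambda(m(\ell)),\qquad u(x)=\prod_{j=1}^r\cosh x_j .$$

**Theorem.** *Let $|\ell|\le\ell_{\max}:=\frac{m_{\rm s}}2+1$ and $\lambda\in\mathbb C^r$.*

*(a) If $\operatorname{Re}\lambda\in C(\rho)$, then $|F_{\ell,\lambda}(x)|\le1$ for all $x\in\mathbb R^r$.*

*(b) If $\operatorname{Re}\lambda\notin C(\rho)$, then $F_{\ell,\lambda}$ is unbounded.*

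### Previous work

Helgason and Johnson [HJ] characterized the bounded spherical functions on symmetric spaces. Narayanan, Pasquale and Pusti [NPP] extended their theorem to all nonnegative multiplicities. For $|\ell|<\ell_{\max}$, the theorem above is Theorem 5.1 of Narayanan and Pasquale [NP1]. Their later paper [NP2] develops the method further, for standard multiplicities and a two-parameter family.

The proof in [NP1] adapts several earlier arguments to multiplicities that may be negative. Part (a) uses Opdam's growth estimate [O2], Schapira's estimates [S], and the Phragmén–Lindelöf argument of Rösler, Koornwinder and Voit [RKV]. Part (b) uses the series expansion and asymptotics at singular spectral parameters developed in [NPP].

More recently, McSwiggen and Sahi [MS] obtained a positive Laplace representation, and hence log-convexity in $\lambda$, from a limit of Macdonald polynomials. They assume nonnegative multiplicities. This does not cover our range, since both $m(\ell)$ and $m(-\ell)$ have a negative entry when $2|\ell|>\max(1,m_{\rm s})$.

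### What is new

The main contribution is the proof, which uses none of the results just listed. A single comparison lemma replaces the estimates used for (a). A single contour integral replaces the singular series expansion used for (b). There are two further gains.

* **The endpoints.** For $r>1$, part (b) at $|\ell|=\ell_{\max}$ was left open in [NP1, Remark 5.2]. Here it needs no separate argument.
* **The constant $1$.** This constant is asserted in [NP1, Theorem 5.1]. However, the majorant obtained in that proof equals $\prod_j(1+\tanh|x_j|)^{|\ell|}$, so the argument as written gives $2^{r|\ell|}$. We obtain $1$ by interpolating between the eigenfunctions $u^{\ell}$ and $u^{-\ell}$.

Several ideas are borrowed. Using the Cherednik equations to compare values on a Weyl orbit is due to Opdam [O2, §6] and Schapira [S, §3.1]. The grouping of short and long roots in (7) is from [NP1]. Reducing to the vertices of $C(\rho)$ and clearing the poles of the $c$-function by a product of roots are classical devices, used in [HJ, NPP].

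## 2. Background

Let $\ell\in\mathbb R$, $n=m(\ell)$ and $F_\lambda=F_\lambda(n)$. Let $R\subset\Sigma^+$ be the set of short and middle roots, and put $n_{2\alpha}=0$ when $2\alpha$ is not a root.

We use the two standard constructions of $F_\lambda$, which also underlie [NP1]. Both apply for every real $\ell$, because $n_{\rm m}\ge0$ and $n_{\rm s}+n_{\rm l}=m_{\rm s}+1>0$.

**(A) Opdam's construction** [O2, Definition 3.13 and Theorem 3.15]. For each $\lambda\in\mathbb C^r$ there is a unique real-analytic function $G_\lambda$ on $\mathbb R^r$ with $G_\lambda(0)=1$ such that, for all $\xi\in\mathbb R^r$,
$$
\partial_\xi G_\lambda(x)+\sum_{\alpha\in\Sigma^+}\frac{n_\alpha\,\alpha\cdot\xi}{1-e^{-2\alpha\cdot x}}\bigl(G_\lambda(x)-G_\lambda(r_\alpha x)\bigr)=\bigl((\lambda+\rho(n))\cdot\xi\bigr)G_\lambda(x).\tag{1}
$$
One has $F_\lambda(x)=|W|^{-1}\sum_{w\in W}G_\lambda(wx)$, and this is entire and $W$-invariant in $\lambda$.

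By uniqueness, $G_\lambda$ is real for real $\lambda$, and $G_{-\rho(n)}=1$. Since $-1\in W$, it follows that $F_{\rho(n)}=1$.

**(B) Heckman and Opdam's construction** ([HS, Part I, §§4.2–4.4] and [O1]; see [HOS, §1] for a summary in type $BC$). Put $\lambda_\alpha=(\lambda\cdot\alpha)/(\alpha\cdot\alpha)$, and call $\lambda$ *generic* if no $\lambda_\alpha$ is an integer. Let
$$L(n)=\Delta+\sum_{\alpha\in\Sigma^+}n_\alpha\coth(\alpha\cdot x)\,\partial_\alpha .$$
For generic $\lambda$, the equation $(L(n)+|\rho(n)|^2)\Phi=(\lambda\cdot\lambda)\Phi$ has a unique solution on $\mathfrak a^+$ of the form
$$\Phi_\lambda(x)=e^{(\lambda-\rho(n))\cdot x}\,\Psi_\lambda(x),$$
where $\Psi_\lambda$ is a power series with constant term $1$ in the variables $e^{-2x_1},e^{-2(x_2-x_1)},\dots,e^{-2(x_r-x_{r-1})}$. Its sum is jointly holomorphic in generic $\lambda$ and in these variables on the unit polydisc. For generic $\lambda$,
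$$
F_\lambda=\sum_{w\in W}c(w\lambda)\,\Phi_{w\lambda}\quad\text{on }\mathfrak a^+.\tag{2}
$$
Here, for a constant $\kappa(n)\neq0$,
$$
c(\lambda)=\kappa(n)\prod_{\alpha\in R}c_\alpha(\lambda_\alpha),\qquad
c_\alpha(s)=\frac{2^{-s}\,\Gamma(s)}{\Gamma\bigl(\frac s2+\frac{n_\alpha+2}4\bigr)\,\Gamma\bigl(\frac s2+\frac{n_\alpha+2n_{2\alpha}}4\bigr)}.\tag{3}
$$

The following symmetry is also classical ([HS, Part I, Theorem 5.2.2], [Sh]; see [HOS, §1] for general multiplicities). We include a proof for completeness.

**Lemma 1.** *For all $\ell\in\mathbb R$ and $\lambda\in\mathbb C^r$, we have $F_{\ell,\lambda}=F_{-\ell,\lambda}$.*

*Proof.* Put $t_j=\tanh x_j$. We have
$$2\coth 2x_j=t_j+t_j^{-1},\qquad (t_j\pm t_i)\coth(x_j\pm x_i)=1\pm t_it_j .$$
The first identity gives $L(m(\ell))=L(m)-2\ell\sum_jt_j\partial_j$. Conjugation by $u^\ell$ replaces $\partial_j$ by $\partial_j+\ell t_j$, so the two identities give
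$$u^{-\ell}\circ L(m(\ell))\circ u^\ell=L(m)+2\ell\,\rho\cdot\mathbf 1-\ell^2\sum_jt_j^2 .$$
After adding $|\rho-\ell\mathbf 1|^2$, the right side is even in $\ell$. By the uniqueness in (B), $(2^ru)^{-\ell}\Phi_\lambda$ is therefore even in $\ell$.

Each $c_\alpha$ is even in $\ell$ too: for short $\alpha$, changing the sign of $\ell$ swaps the two factors in its denominator. By (2), $F_{\ell,\lambda}$ and $F_{-\ell,\lambda}$ are proportional for generic $\lambda$. Both equal $1$ at the origin, so they coincide. Continuity in $\lambda$ finishes the proof. ∎

Applying $F_{\rho(n)}(n)=1$ to $n=m(\ell)$ and $n=m(-\ell)$, and using Lemma 1, we get
$$
F_{\ell,\,\rho-\ell\mathbf 1}=u^{-\ell},\qquad F_{\ell,\,\rho+\ell\mathbf 1}=u^{\ell}.\tag{4}
$$

By Lemma 1 we may assume from now on that $0\le\ell\le\ell_{\max}$. Then
$$
n_\alpha\ge0\quad\text{and}\quad n_\alpha+2n_{2\alpha}\ge0\qquad(\alpha\in R).\tag{5}
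$$

## 3. Proof of (a)

Take $\xi=x$ in (1) and combine the terms of $\alpha$ and $2\alpha$. This gives $DG_\lambda=((\lambda+\rho(n))\cdot x)\,G_\lambda$, where
$$
Df(x)=x\cdot\nabla f(x)+\sum_{\alpha\in R}q_\alpha(x)\bigl(f(x)-f(r_\alpha x)\bigr)\tag{6}
$$
and, with $s=\alpha\cdot x$,
$$
q_\alpha(x)=\frac{n_\alpha s}{1-e^{-2s}}+\frac{2n_{2\alpha}s}{1-e^{-4s}}
=\frac{s}{1-e^{-4s}}\bigl(n_\alpha e^{-2s}+n_\alpha+2n_{2\alpha}\bigr).\tag{7}
$$
The functions $q_\alpha$ extend continuously across $s=0$, so the equation for $G_\lambda$ holds on all of $\mathbb R^r$. By (5), $q_\alpha\ge0$.

**Lemma 2 (comparison).** *Let $v\in\mathbb R^r$, and let $f,g:\mathbb R^r\to\mathbb R$ be continuous with $f(0)\le g(0)$. Suppose that at every point $x$ with $f(x)>g(x)$, both functions are differentiable and*
$$Df\le(v\cdot x)f,\qquad Dg\ge(v\cdot x)g .$$
*Then $f\le g$ everywhere.*

*Proof.* Put $h=f-g$ and fix $K>|v|$. Suppose $h$ is positive somewhere. Then on some closed ball centred at $0$, the function $e^{-K|y|}h(y)$ has a positive maximum, at a point $x\ne0$.

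Comparing $x$ with $tx$ as $t\uparrow1$ gives $x\cdot\nabla h(x)\ge K|x|h(x)$. Comparing $x$ with $r_\alpha x$ gives $h(x)\ge h(r_\alpha x)$. Hence
$$Dh(x)\ge K|x|h(x)>(v\cdot x)h(x),$$
contrary to the hypothesis. ∎

**Lemma 3 (log-convexity).** *For real $\mu$ we have $F_\mu>0$. If $\operatorname{Re}\lambda=\sum_i\theta_i\mu_i$ is a convex combination of points $\mu_i\in\mathbb R^r$, then*
$$|F_\lambda|\le\prod_iF_{\mu_i}^{\theta_i}.$$

*Proof.* For real $\mu$, take $v=\mu+\rho(n)$ and $f=e^{-|v||x|}$. Away from the origin, $Df=-|v||x|f\le(v\cdot x)f$. Lemma 2 gives $G_\mu\ge f>0$, and so $F_\mu>0$.

Next take
$$v=\operatorname{Re}\lambda+\rho(n),\qquad f=|G_\lambda|,\qquad g=\prod_iG_{\mu_i}^{\theta_i}>0 .$$
Wherever a function $\phi$ is differentiable and nonzero, (6) reads
$$\frac{D\phi}{\phi}=\frac{x\cdot\nabla\phi}{\phi}+\sum_{\alpha\in R}q_\alpha\Bigl(1-\frac{\phi\circ r_\alpha}{\phi}\Bigr).$$
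Apply the inequality $|z|\ge\operatorname{Re}z$ to the ratios $(G_\lambda\circ r_\alpha)/G_\lambda$. Wherever $f>0$, this gives
$$\frac{Df}{f}\le\operatorname{Re}\frac{DG_\lambda}{G_\lambda}=v\cdot x .$$
Apply the weighted arithmetic–geometric mean inequality to the ratios $(G_{\mu_i}\circ r_\alpha)/G_{\mu_i}$. This gives
$$\frac{Dg}{g}\ge\sum_i\theta_i\frac{DG_{\mu_i}}{G_{\mu_i}}=v\cdot x .$$
Since $f(0)=g(0)=1$, Lemma 2 yields $|G_\lambda|\le\prod_iG_{\mu_i}^{\theta_i}$. Now average over $W$ and use Hölder's inequality. ∎

To prove (a), write $\operatorname{Re}\lambda$ as a convex combination $\sum_w\theta_w\,w\rho$. Then also
$$\operatorname{Re}\lambda=\sum_{w\in W}\frac{\theta_w}2\,w(\rho-\ell\mathbf 1)+\sum_{w\in W}\frac{\theta_w}2\,w(\rho+\ell\mathbf 1).$$
Apply Lemma 3 and multiply by $u^{-\ell}$. By $W$-invariance in the spectral parameter and (4),
$$|F_{\ell,\lambda}|\le\bigl(F_{\ell,\rho-\ell\mathbf 1}\,F_{\ell,\rho+\ell\mathbf 1}\bigr)^{1/2}=(u^{-\ell}u^{\ell})^{1/2}=1 .$$
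This proves (a). ∎

## 4. Proof of (b)

By $W$-invariance we may assume $\operatorname{Re}\lambda\in\overline{\mathfrak a^+}$. The rearrangement inequality then gives
$$
\operatorname{Re}(w\lambda)\cdot x\le\operatorname{Re}\lambda\cdot x\qquad(w\in W,\ x\in\overline{\mathfrak a^+}).\tag{8}
$$
Since $\operatorname{Re}\lambda\notin C(\rho)$, some $y\in\mathbb R^r$ satisfies $\operatorname{Re}\lambda\cdot y>\max_w w\rho\cdot y$. By (8), this remains true when $y$ is moved into $\overline{\mathfrak a^+}$ by $W$. So the open set
$$U=\{x\in\mathfrak a^+:\operatorname{Re}\lambda\cdot x>\rho\cdot x\}$$
is nonempty. We show that $F_{\ell,\lambda}$ is unbounded on a ray in $U$.

The individual terms of (2) may have poles at $\lambda$, so we average (2) over a small circle around $\lambda$. Fix $\eta\in\mathfrak a^+$. No root is orthogonal to $\eta$, so $\lambda+z\eta$ is generic for all sufficiently small $z\in\mathbb C\setminus\{0\}$. For $\mu\in W\lambda$ and small $\varepsilon>0$, put
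$$
P_\mu(x)=\sum_{w:\,w\lambda=\mu}\ \frac1{2\pi i}\oint_{|z|=\varepsilon}c(\mu+z\,w\eta)\,e^{z\,w\eta\cdot x}\,\frac{dz}z .\tag{9}
$$
The function $z\mapsto c(\mu+z\,w\eta)$ is meromorphic at $0$. Expanding the exponential therefore shows that $P_\mu$ is a polynomial in $x$, independent of $\varepsilon$.

**Step 1: $P_\lambda$ is not the zero polynomial.** By (3) and (5), $c_\alpha(s)$ is holomorphic and nonzero at every $s\ne0$ with $\operatorname{Re}s\ge0$. At $s=0$ it has a simple pole if $n_\alpha+2n_{2\alpha}>0$, and it is holomorphic and nonzero if $n_\alpha+2n_{2\alpha}=0$. Put
$$S=\{\alpha\in R:\ \alpha\cdot\lambda=0,\ \ n_\alpha+2n_{2\alpha}>0\},\qquad b(\nu)=c(\nu)\prod_{\alpha\in S}(\alpha\cdot\nu).$$
Since $\operatorname{Re}\lambda_\alpha\ge0$ for all $\alpha\in R$, the function $b$ is holomorphic near $\lambda$, and $b(\lambda)\ne0$.

For $\alpha\in S$, the derivative $\partial_\alpha$ multiplies $e^{z\,w\eta\cdot x}$ by $\alpha\cdot(z\,w\eta)=\alpha\cdot(\lambda+z\,w\eta)$. Differentiating (9) and using Cauchy's formula, we get
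$$
\Bigl(\prod_{\alpha\in S}\partial_\alpha\Bigr)P_\lambda(x)
=\sum_{w\in W_\lambda}\frac1{2\pi i}\oint_{|z|=\varepsilon}b(\lambda+z\,w\eta)\,e^{z\,w\eta\cdot x}\,\frac{dz}z
=|W_\lambda|\,b(\lambda)\ne0,
$$
where $W_\lambda$ is the stabilizer of $\lambda$. Hence $P_\lambda\neq0$.

**Step 2: asymptotics on a ray.** Choose $x\in U$ such that
$$P_\lambda(x)\ne0\qquad\text{and}\qquad \mu\cdot x\ne\lambda\cdot x\quad\text{for all }\mu\in W\lambda\setminus\{\lambda\}.$$
This is possible because a nonzero polynomial cannot vanish on all of $U$. Let $\delta=\min_{\alpha\in\Sigma^+}\alpha\cdot x>0$, and fix $\varepsilon$ so small that also $\varepsilon|\eta||x|\le\delta$.

The points $\nu=w(\lambda+z\eta)$, with $w\in W$ and $|z|=\varepsilon$, form a compact set of generic parameters. Uniformly on this set, as $t\to+\infty$, (B) and (8) give
$$c(\nu)=O(1),\qquad\Psi_\nu(tx)=1+O(e^{-2\delta t}),\qquad|e^{t\nu\cdot x}|\le e^{t(\operatorname{Re}\lambda\cdot x+\delta)} .$$
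Since $F$ is entire in the spectral parameter,
$$F_\lambda(tx)=\frac1{2\pi i}\oint_{|z|=\varepsilon}F_{\lambda+z\eta}(tx)\,\frac{dz}z .$$
Substituting (2) into the integral yields
$$
e^{t\rho(n)\cdot x}F_\lambda(tx)=E(t)+O\bigl(e^{t(\operatorname{Re}\lambda\cdot x-\delta)}\bigr),\qquad
E(t):=\sum_{\mu\in W\lambda}P_\mu(tx)\,e^{t\mu\cdot x}.\tag{10}
$$

**Step 3: conclusion.** Suppose $F_{\ell,\lambda}$ is bounded. We have $F_\lambda=u^\ell F_{\ell,\lambda}$, $u(tx)^\ell\le e^{t\ell\mathbf 1\cdot x}$, and $\rho(n)+\ell\mathbf 1=\rho$. So the left side of (10) is $O(e^{t\rho\cdot x})$. Because $x\in U$, it follows that
$$E(t)=O(e^{at})\qquad\text{for some }a<\operatorname{Re}\lambda\cdot x .$$
The Laplace transform $\int_0^\infty e^{-st}E(t)\,dt$ is therefore holomorphic on $\operatorname{Re}s>a$.

On the other hand, for large $\operatorname{Re}s$, termwise integration shows that this transform is a rational function. That function has a pole at $s=\lambda\cdot x$, because $t\mapsto P_\lambda(tx)$ is a nonzero polynomial and no other term of $E$ has the same exponent. The pole lies in $\operatorname{Re}s>a$, a contradiction. This proves (b). ∎
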